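\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand\Aut{\mathrm{Aut}} \newcommand\Cay{\mathrm{Cay}} \newcommand\Sym{\mathrm{Sym}}
\newcommand\Cy{\mathrm{C}} \newcommand\Cen{\mathbf{C}} \newcommand\Zen{\mathbf{Z}}
\newcommand\calT{\mathcal{T}} \newcommand\bbF{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Graphical regular representations]{Graphical regular representations of prescribed valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group that has a graphical regular representation (GRR), and let $v$ be the least valency of a connected Cayley graph of $G$. We prove that $G$ has a $k$-valent GRR whenever $k|G|$ is even and both $k$ and $|G|-1-k$ are at least $v+56\log_2v+c$, where $c$ is an absolute constant. With $v$ in place of this bound the conditions are necessary for $|G|\geq3$, and we show that a term of order $\log v$ cannot be avoided. This gives an analogue for GRRs of Sabidussi's theorem on graphs with given group and given valency. The corresponding result for digraphs is proved for all finite groups.
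\end{abstract}

\maketitle

\section{Introduction}

The valency of a regular graph places no restriction on its abstract automorphism group once it exceeds $2$. Frucht~\cite{Frucht1949} realized every finite group by a cubic graph, and Sabidussi~\cite{Sabidussi1957} did the same in each valency $k\geq3$. Matters change if the group $G$ is required to act regularly on the vertices, in which case the graph is called a \emph{graphical regular representation (GRR)} of $G$.

Let us call $G$ \emph{exceptional} if it is abelian of exponent greater than $2$ or generalized dicyclic. The latter means that $G$ is nonabelian and has an abelian subgroup of index $2$ that is inverted by an element of order $4$ outside it. By a classification completed by Godsil~\cite{Godsil1978}, the finite groups with no GRR are the exceptional groups and thirteen groups of order at most $32$. This classification leaves the valency open, and Xia~\cite{Xia2023} has described a theorem of Sabidussi's type for GRRs as ``far out of reach''.

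\begin{question}\label{que1}
For which finite groups $G$ and integers $k$ is there a $k$-valent GRR of $G$?
\end{question}

For $S\subseteq G\setminus\{1\}$, the \emph{Cayley digraph} $\Cay(G,S)$ has vertex set $G$ and an arc from $g$ to $sg$ for all $g\in G$ and $s\in S$. It is a graph when $S=S^{-1}$. The GRRs of $G$ are the Cayley graphs whose only automorphisms are the right translations. For a nontrivial group $G$, put
\[
v(G)=\min\{|X|\mid X=X^{-1},\ \langle X\rangle=G\}.
\]
This is the least valency of a connected Cayley graph of $G$. If $d(G)$ is the least number of generators of $G$, then $d(G)\leq v(G)\leq2d(G)\leq2\log|G|$. Here and below, logarithms are to base $2$. When $|G|\geq3$, a GRR of $G$ is connected, and so is its complement. Hence a $k$-valent GRR can exist only if
\begin{equation}\label{eq1}
k|G|\text{ is even}\quad\text{and}\quad\min\{k,|G|-1-k\}\geq v(G).
\end{equation}

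Much of the work on Question~\ref{que1} concerns simple groups. All but finitely many nonabelian simple groups have a cubic GRR, the last cases being due to Xia, Zheng and Zhou~\cite{XZZ2022}. Xia~\cite{Xia2023} conjectured the same for each valency $k\geq3$. For $k\geq5$ he proved it for alternating groups and for groups of Lie type of large rank, by means of a criterion for $(2,p)$-generated groups. For general groups, Leemann and de la Salle~\cite{LS2021} showed that a nonabelian, nonexceptional group with $d$ generators has a GRR of valency $O(d^6)$, provided that it has an element of order at least $(2d)^{36}$. At the other end of the range, Xia and Zheng~\cite{XZ2023} proved that almost all Cayley graphs of a large nonexceptional group are GRRs. This yields valencies near $|G|/2$.

Our main theorem says that, for every nonexceptional group, the conditions~\eqref{eq1} are sufficient up to a logarithmic error term.

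\begin{theorem}\label{thm1}
There is an absolute constant $c$ with the following property. Let $G$ be a nontrivial finite group that is not exceptional, and let $k$ be an integer such that $k|G|$ is even and
\[
\min\{k,|G|-1-k\}\geq v(G)+56\log v(G)+c.
\]
Then $G$ has a $k$-valent GRR.
\end{theorem}

Thus, for each finite group $G$, Question~\ref{que1} is answered for all but $O(1+\log v(G))$ values of $k$. In particular, if $G$ has a GRR at all, then the least valency of a GRR of $G$ is $v(G)+O(1+\log v(G))$. If the valency is fixed and the group varies, as in Sabidussi's theorem, we obtain the following.

\begin{corollary}\label{cor1}
Let $k\geq3$ be an integer, and let $G$ be a nonexceptional finite group such that $|G|>2k$ and $k|G|$ is even. If $G$ has a connected Cayley graph of valency at most $k-56\log k-c$, then $G$ has a $k$-valent GRR.
\end{corollary}

For example, once $k$ exceeds an absolute constant, a $2$-generated group $G$ of order greater than $2k$ has a $k$-valent GRR if and only if $G$ is nonexceptional and $k|G|$ is even. This covers all $(2,p)$-generated groups. The next theorem shows that the error term has the right order of magnitude, even if finitely many groups are disregarded for each value of $v(G)$.

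\begin{theorem}\label{thm2}
For each integer $v\geq8$, there are infinitely many nonexceptional finite groups $G$ with $v(G)=v$ such that every GRR of $G$ has valency greater than $v+\log v-2$.
\end{theorem}

A Cayley digraph of $G$ whose only automorphisms are the right translations is a \emph{digraphical regular representation (DRR)} of $G$. Babai~\cite{Babai1980} proved that only five finite groups have no DRR. Here our method needs no parity condition and excludes no family of groups.

\begin{theorem}\label{thm3}
There is an absolute constant $c$ such that every nontrivial finite group $G$ has a DRR of out-valency $k$ for each integer $k$ with
\[
\min\{k,|G|-1-k\}\geq d(G)+56\log d(G)+c.
\]
\end{theorem}

The three theorems are proved in Section~\ref{sec5}. As in~\cite{LS2021}, we first recover the unordered label $\{s,s^{-1}\}$ of an edge and then its orientation. The device of attaching triangles to edges in order to recognize them comes from~\cite{ST2019,LS2021}, and irredundant generating sets were already used in~\cite{Babai1980}. The difficulty is that we cannot afford even one additional element for each generator. In Section~\ref{sec3} we choose a generating set of size $v(G)$ whose labels are all separated by about $\log v(G)$ group elements, and whose orientations are all determined by just four more. In Section~\ref{sec4} we show how to make these elements recognizable at bounded cost each, and how to raise the valency to any prescribed value.

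We have not tried to optimize the coefficient $56$. The constant $c$ is large, so our results say nothing about very small valencies such as $3$ and $4$.

\section{Preliminaries}

From now on all groups are finite, and $G$ is identified with its group of right translations. An \emph{overgroup} of $G$ is a group $A$ with $G\leq A\leq\Sym(G)$. A subset of $G$ is \emph{$A$-stable} if it is a union of orbits of the point stabilizer $A_1$, and $F(A)$ denotes the set of fixed points of $A_1$. Thus $A=G$ if and only if $F(A)=G$. The \emph{colour} of $g\in G$ is the set $[g]=\{g,g^{-1}\}$. We say that $A$ \emph{preserves the colours} of a set $T\subseteq G$ if $[t]$ is $A$-stable for each $t\in T$.

The first lemma collects standard facts about Schur rings (see~\cite[Chapter~IV]{Wielandt1964}). Parts~(b) and~(c) will be used without reference.

\begin{lemma}\label{lem1}
Let $A$ be an overgroup of $G$. Then the following hold:
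\begin{enumerate}[{\rm (a)}]
\item for $g,h\in G$, the set $\{h^\alpha(g^\alpha)^{-1}\mid\alpha\in A\}$ is the $A_1$-orbit of $hg^{-1}$;
\item if $T$ and $U$ are $A$-stable, then so are $T^{-1}$ and $TU$, and the number of pairs $(t,u)\in T\times U$ with $tu=g$ depends only on the $A_1$-orbit of $g$;
\item $F(A)$ is a subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho(g)$ for right translation by $g$. For $\alpha\in A$, the permutation $\rho(g)\alpha\rho(g^\alpha)^{-1}$ lies in $A_1$ and maps $hg^{-1}$ to $h^\alpha(g^\alpha)^{-1}$. Each $\beta\in A_1$ arises in this way, from $\alpha=\rho(g)^{-1}\beta$. This proves~(a).

Now let $\alpha\in A_1$. By~(a) with $h=1$, if $g^{-1}\in T$ then $(g^\alpha)^{-1}\in T$. Also by~(a), $\alpha$ maps $\{u\in U\mid gu^{-1}\in T\}$ onto $\{u\in U\mid g^\alpha u^{-1}\in T\}$. This gives~(b), and~(c) is the case of singletons.
\end{proof}

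The following is part of~\cite[Theorem~7]{LS2021}, with left and right interchanged.

\begin{lemma}[Leemann--de la Salle]\label{lem2}
Let $H=\langle T\rangle$ be a nonexceptional group, and let $E$ be the set of nonidentity products of at most three elements of $T\cup T^{-1}$. If a permutation $\alpha$ of $H$ fixes $1$ and satisfies $(eh)^\alpha\in[e]h^\alpha$ for all $e\in E$ and $h\in H$, then $\alpha=1$.
\end{lemma}

We apply it only to subgroups with boundedly many generators.

\begin{lemma}\label{lem3}
Let $G$ be nonexceptional and let $w\in G$. Then there is a nonempty set $E(w)\subseteq G$ of size at most $19^3$ such that $w\in F(A)$ for every overgroup $A$ preserving the colours of $E(w)$.
\end{lemma}

\begin{proof}
If $G$ is abelian, then $w^2=1$ and we take $E(w)=\{w\}$. Otherwise fix noncommuting $a,b\in G$. For each $x\in\{a,b,ab\}$, fix $x'\in\{a,b\}$ not commuting with $x$. Say that a subgroup $H$ containing $a$ and $b$ has \emph{type $x$} if $x'$ has order $4$ and $\Cen_H(x)$ is abelian, has index $2$ in $H$ and is inverted by $x'$. A subgroup of type $x$ is generalized dicyclic. Conversely, if $H$ is generalized dicyclic, then the abelian subgroup in the definition contains some $x\in\{a,b,ab\}$ and equals $\Cen_H(x)$, so that $H$ has type $x$.

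Hence $G$ has none of the three types. If $x'$ has order $4$, the failure of type $x$ is witnessed by two noncommuting elements of $\Cen_G(x)$, by an element outside $\Cen_G(x)\cup\Cen_G(x)x'$, or by an element of $\Cen_G(x)$ not inverted by $x'$. Let $T$ consist of $a$, $b$, $w$ and these witnesses. Then $|T|\leq9$, and $H=\langle T\rangle$ is nonexceptional. Let $E(w)$ be the set $E$ of Lemma~\ref{lem2}. If $A$ preserves its colours, then $H$ is $A$-stable, and $A_1$ fixes $H$ pointwise by Lemmas~\ref{lem1}(a) and~\ref{lem2}.
\end{proof}

For the rest of the paper we write
\[
n=|G|\quad\text{and}\quad\ell=\log n.
\]
The phrase ``$n$ is large'' means that $n$ exceeds a suitable absolute constant, and all implied constants are absolute. A theorem of Pyber~\cite{Pyber1997} states that every group of order $n$ has an abelian subgroup of order at least $2^{\varepsilon\sqrt{\ell}}$, where $\varepsilon>0$ is an absolute constant. For an abelian subgroup $B$ of $G$, an element $w\in G$ and $\delta\in\{1,-1\}$, let
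\[
B(w,\delta)=\{b\in B\mid wbw^{-1}=b^\delta\}.
\]
This is a subgroup of $B$.

\begin{lemma}\label{lem4}
Let $n$ be large, and let $W\subseteq G$ with $|W|\leq\ell^{1/4}$. Then $G$ has an abelian subgroup $B$ with $|B|\geq\ell^{16}$ such that, for all $w\in W\cup\{1\}$ and $\delta\in\{1,-1\}$, the index of $B(w,\delta)$ in $B$ is either $1$ or at least $\ell$.
\end{lemma}

\begin{proof}
Start with a subgroup $B$ given by Pyber's theorem. Whenever some $B(w,\delta)$ has index strictly between $1$ and $\ell$, replace $B$ by it. The index for this pair $(w,\delta)$ is then $1$ at all later stages. So the process stops after at most $2|W|+2$ steps, at a subgroup of order at least $2^{\varepsilon\sqrt\ell}\ell^{-2|W|-2}\geq\ell^{16}$.
\end{proof}

\section{Generating sets of minimum size}\label{sec3}

In this section $G$ is an arbitrary nontrivial group. An inverse-closed generating set $X$ of $G$ is \emph{irredundant} if $x\notin\langle X\setminus[x]\rangle$ for all $x\in X$. This certainly holds if $|X|=v(G)$.

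\begin{lemma}\label{lem5}
Let $X$ be an irredundant generating set of $G$ consisting of $h$ colours. Then the following hold:
\begin{enumerate}[{\rm (a)}]
\item each $g\neq1$ has at most $8$ factorizations $g=xx'$ with distinct $x,x'\in X$;
\item there is a set $W_1\subseteq G$ with $|W_1|\leq\log h+1$ such that, for every overgroup $A$, if $X$ is $A$-stable and $A$ preserves the colours of $W_1$, then $A$ preserves the colours of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_t\in X$ have distinct colours, and let $w=y_t\cdots y_1$. By irredundancy, $w\notin\langle X\setminus[y_i]\rangle$ for each $i$. So a word of length $t$ over $X$ with value in $[w]$ has a letter of each colour $[y_i]$, and therefore has all its letters in $J=[y_1]\cup\dots\cup[y_t]$. The case $t=2$ gives~(a).

Suppose that $X$ and $[w]$ are $A$-stable. We claim that $J$ is $A$-stable. Put $g_0=1$ and $g_j=y_jg_{j-1}$ for $1\leq j\leq t$, and let $s$ lie in the $A_1$-orbit of $y_i$. By Lemma~\ref{lem1}(a), there is $\alpha\in A$ with $g_i^\alpha(g_{i-1}^\alpha)^{-1}=s$. By the same lemma, the elements $g_j^\alpha(g_{j-1}^\alpha)^{-1}$ with $j=t,\dots,1$ lie in $X$, and their product $g_t^\alpha(g_0^\alpha)^{-1}$ lies in $[w]$. Hence $s\in J$. Thus $J$ is the union of the $A_1$-orbits of $y_1,\dots,y_t$ and the inverses of these orbits, which proves the claim.

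Label the colours in $X$ by distinct binary strings of length $\lceil\log h\rceil$. For each position, form the element $w$ and the set $J$ from the colours having digit $1$ in that position, and let $W_1$ consist of these elements $w$. Each colour in $X$ is an intersection of sets of the form $X$, $J$ or $X\setminus J$, and so~(b) follows.
\end{proof}

To recover the orientations we have to choose the generating set with care.

\begin{notation}\label{not1}
Take an inverse-closed generating set of $G$ of size $v(G)$, let $I$ be its set of involutions, and write $v(G)=|I|+2m$. A \emph{basis} is a tuple $(x_1,\dots,x_m)$ with $G=\langle I,x_1,\dots,x_m\rangle$, and a \emph{partial basis} is an initial segment of a basis. Given a partial basis $(x_1,\dots,x_r)$, put $K_r=\langle I,x_1,\dots,x_r\rangle$, and call $x$ \emph{admissible} if $(x_1,\dots,x_r,x)$ is a partial basis. Finally, let $N$ be the subgroup generated by all squares in $G$.
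\end{notation}

By the minimality of $v(G)$, every basis yields a generating set $I\cup[x_1]\cup\dots\cup[x_m]$ of size exactly $v(G)$. In particular, no admissible element has square $1$. If $N\leq K_r$, then $K_r$ is normal in $G$, and minimality shows that the elementary abelian group $G/K_r$ has order $2^{m-r}$. In that case the admissible elements are precisely the elements outside $K_r$.

\begin{lemma}\label{lem6}
For every partial basis of length $r\leq m-2$, the squares of the admissible elements generate $N$.
\end{lemma}

\begin{proof}
Extend the partial basis to a basis, and put $x=x_{r+1}$, $y=x_{r+2}$, $L_0=\langle K_r,x_{r+3},\dots,x_m\rangle$ and $L=\langle L_0,y\rangle$. All elements of $LxL$ are admissible. Their squares generate a subgroup $N_x$, which is normalized by $L$ and is generated by the $L$-conjugates of the elements $(gx)^2$ with $g\in L$. Since $xgx^{-1}=g^{-1}(gx)^2x^{-2}\in LN_x$ for $g\in L$, the group $xLx^{-1}$ also normalizes $N_x$. Now $xN_xx^{-1}$ is generated by the $xLx^{-1}$-conjugates of the elements $(xg)^2\in N_x$. Hence $x$ normalizes $N_x$, and so $N_x$ is normal in $G$. Define the normal subgroup $N_y$ by interchanging $x$ and $y$.

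Modulo $N_xN_y$, the element $x$ has square $1$ and inverts every element of $L$, so $L$ is abelian. Likewise, $y$ has square $1$ and inverts every element of $L_0$. As $y$ also centralizes $L_0$, the image of $L$ is an elementary abelian $2$-group, and it is centralized by $x$. Thus $G/N_xN_y$ is an elementary abelian $2$-group, and so $N_xN_y=N$.
\end{proof}

\begin{lemma}\label{lem7}
Every partial basis of length $r\leq m-1$ extends to a partial basis $(x_1,\dots,x_t)$ with $r\leq t\leq m-1$ such that the following hold:
\begin{enumerate}[{\rm (a)}]
\item either $t=m-1$, or $N\leq K_t$ and $t-r\geq d(N)$;
\item if an overgroup $A$ preserves the colours of $\{x_{r+1},\dots,x_t\}$ and $x_t\cdots x_{r+1}\in F(A)$, then $x_{r+1},\dots,x_t\in F(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We extend the partial basis one term at a time. At length $i$, put $u_i=x_i\cdots x_{r+1}$. We maintain a subgroup $M_i\leq N\cap K_i$ generated by $i-r$ elements such that
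\begin{equation}\label{eq2}
\begin{gathered}
\text{every product }x_i^{\pm1}\cdots x_{r+1}^{\pm1}\text{ lies in }u_iM_i,\\
\text{and it equals }u_i\text{ only if all the exponents are }1.
\end{gathered}
\end{equation}
Start with $u_r=1$ and $M_r=1$, and stop as soon as $i=m-1$ or $M_i=N$.

If we have not stopped, then Lemma~\ref{lem6} gives an admissible $x$ with $x^2\notin M_i$. Put $x_{i+1}=u_ixu_i^{-1}$, which is admissible since $u_i\in K_i$, and put $M_{i+1}=\langle M_i,x^2\rangle$. Then $u_{i+1}=u_ix$, and
\[
x_{i+1}u_iM_i=u_{i+1}M_i,\qquad x_{i+1}^{-1}u_iM_i=u_{i+1}x^{-2}M_i.
\]
The second coset does not contain $u_{i+1}$, so~\eqref{eq2} holds for $i+1$.

Let $t$ be the final length. Then~(a) holds. Let $A$ be as in~(b) and let $\alpha\in A_1$. By Lemma~\ref{lem1}(a), $u_i^\alpha=x_i^{\pm1}u_{i-1}^\alpha$ for $r<i\leq t$. Since $\alpha$ fixes $u_r$ and $u_t$, all these exponents are $1$ by~\eqref{eq2}. Hence every $u_i$ lies in $F(A)$, and so does every $x_i=u_iu_{i-1}^{-1}$ with $r<i\leq t$.
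\end{proof}

We can now orient all the generators using four elements. If $N$ is central, the absence of admissible involutions forces $N$ to need many generators, so that Lemma~\ref{lem7} makes rapid progress. If $N$ is not central, most generators can be oriented at no cost by their action on a normal subgroup.

\begin{lemma}\label{lem8}
There exist an inverse-closed generating set $X$ of $G$ with $|X|=v(G)$ and a set $W_0\subseteq G$ with $|W_0|\leq4$ such that, if an overgroup $A$ preserves the colours of $X$ and $W_0\subseteq F(A)$, then $A=G$.
\end{lemma}

\begin{proof}
We take $X=I\cup[x_1]\cup\dots\cup[x_m]$ for a suitable basis. For $A$ as in the statement we have $I\subseteq F(A)$, so it suffices to ensure that $x_1,\dots,x_m\in F(A)$. We may assume that $m\geq1$. Apply Lemma~\ref{lem7} to the empty partial basis to obtain $(x_1,\dots,x_r)$, and put $w=x_r\cdots x_1$. If $r=m-1$, then complete the basis and take $W_0=\{w,x_m\}$. So suppose that $r\leq m-2$. Then $N\leq K_r$.

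First assume that $N\leq\Zen(G)$. We claim that $m-r\leq2d(N)$. Let $y_1,\dots,y_{m-r}$ project to a basis of the vector space $G/K_r$, and let $x=y_1^{e_1}\cdots y_{m-r}^{e_{m-r}}$ with $e_i\in\{0,1\}$. The commutators $\gamma_{ij}=y_j^{-1}y_i^{-1}y_jy_i$ lie in the central subgroup $N$, so
\[
x^2=\prod_i(y_i^2)^{e_i}\prod_{i<j}\gamma_{ij}^{e_ie_j}.
\]
The quotient $N/\{z^2\mid z\in N\}$ is an $\bbF_2$-space of dimension at most $d(N)$. The coordinates of the image of $x^2$ in this space are polynomials in the $e_i$ of degree at most $2$ with no constant term. If $m-r>2d(N)$, then they have a nonzero common zero by the Chevalley--Warning theorem. This gives $x\notin K_r$ and $z\in N$ with $x^2=z^2$. Then $xz^{-1}$ is admissible and has square $1$, a contradiction. This proves the claim.

By the claim and Lemma~\ref{lem7}(a), two further applications of Lemma~\ref{lem7} lead to a partial basis of length $m-1$. Complete it to a basis, and let $W_0$ consist of $x_m$ and the three products arising in Lemma~\ref{lem7}(b). This set has the required property.

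Next assume that $N\nleq\Zen(G)$. As $G$ is not the union of two proper subgroups, we may choose $x_{r+1}\notin K_r\cup\Cen_G(N)$. Suppose that $x_1,\dots,x_i$ have been chosen, where $r+1\leq i\leq m-2$. We claim that there exists
\begin{equation}\label{eq3}
x_{i+1}\notin K_i\quad\text{with}\quad x_{i+1}^2\notin\Zen(K_i).
\end{equation}
If not, then modulo the normal subgroup $\Zen(K_i)$ every element outside $K_i$ has square $1$, and hence inverts every element of $K_i$. Since $|G:K_i|\geq4$, there are $x$ and $y$ with $x,y,xy\notin K_i$. Then $xy$ both centralizes and inverts $K_i/\Zen(K_i)$. So all squares of $G$ lie in $\Zen(K_i)$, contrary to the choice of $x_{r+1}$. Thus we can choose $x_{r+2},\dots,x_{m-1}$ satisfying~\eqref{eq3}. Complete the basis, and take $W_0=\{w,x_{r+1},x_m\}$.

Let $A$ be as in the statement. Then $K_{r+1}\leq F(A)$ by Lemma~\ref{lem7}(b). Suppose that $K_i\leq F(A)$ for some $i$ with $r+1\leq i\leq m-2$, but that $x=x_{i+1}\notin F(A)$. Then $[x]$ is an $A_1$-orbit. Let $g\in K_i$, and put $g'=x^{-1}g^{-1}x\in K_i$. The set $g[x]g'$ is $A$-stable, has size $2$ and contains $gxg'=x$, so it equals $[x]$. Therefore $gx^{-1}g'=x^{-1}$, which says that $g$ commutes with $x^2$. As $x^2\in N\leq K_i$ and $g$ is arbitrary, this contradicts~\eqref{eq3}. By induction $K_{m-1}\leq F(A)$, and so $F(A)=G$.
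\end{proof}

\section{Connection sets of prescribed size}\label{sec4}

Given sets $Y$ and $W$, we wish to enlarge $Y$ to a connection set from which both $Y$ and the colours of $W$ can be recognized. The elements of $W$ will not be added to the connection set. Instead, each of them is written in two ways as a product of seven new elements.

\begin{construction}\label{cons1}
Let $n$ be large, let $W\subseteq G$ with $1\leq|W|\leq\ell^{1/4}$, and let $j$ be an integer with $56|W|+1700\leq j\leq\ell^5$. Let $B$ be as in Lemma~\ref{lem4}.

Let $\calT$ be the tree obtained from a path $u_1,\dots,u_j$ by joining $20$ new vertices $a_1,\dots,a_{20}$ to $u_1$ and then attaching $20$ new leaves to each $a_i$. The vertices and edges of $\calT$ are called \emph{points}, and a \emph{line} is a set consisting of an edge and its two ends. Divide $u_1,\dots,u_{14|W|}$ into \emph{blocks} of seven consecutive vertices, and assign two blocks to each $w\in W$.

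If a vertex $u$ is not the last vertex of a block, put $w_u=1$ and choose $b_u\in B$ uniformly at random, independently for different $u$. If $u$ is the last vertex of a block assigned to $w$, put $w_u=w$ and let $b_u$ be the product of the elements $b_{u'}$ over the other six vertices $u'$ of the block. For an edge $e=\{u,u'\}$, at least one of $w_u$ and $w_{u'}$ is $1$, and we put $b_e=b_ub_{u'}$ and $w_e=w_uw_{u'}$. For every point $p$, let
\[
s_p=b_pw_p\quad\text{and}\quad S_p=[s_p].
\]
The \emph{product set} of a block $u_{i+1},\dots,u_{i+7}$ is $S_{u_{i+1}}\cdots S_{u_{i+7}}$.
\end{construction}

Note that $s_e$ is $s_us_{u'}$ or $s_{u'}s_u$ for each edge $e=\{u,u'\}$. Note also that the product set of a block assigned to $w$ contains $w$.

\begin{lemma}\label{lem9}
In Construction~$\ref{cons1}$, let $Y\subseteq G\setminus\{1\}$ be inverse-closed with $|Y|\leq\ell^5$. Then with positive probability the following hold:
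\begin{enumerate}[{\rm (a)}]
\item the sets $S_p$ are pairwise disjoint and are disjoint from $Y\cup\{1\}$;
\item every equation $s=s's''$ with $s,s',s''\in Y\cup\bigcup_pS_p$ is of one of three kinds:
\begin{enumerate}[{\rm (i)}]
\item all three terms lie in $Y$,
\item the terms lie one each in $S_p$, $S_{p'}$ and $S_{p''}$ for a line $\{p,p',p''\}$,
\item two terms lie in the same set $S_p$, and the third lies in $S_p\cup Y$;
\end{enumerate}
\item for each $w\in W$, the intersection of the product sets of the two blocks assigned to $w$ is contained in $[w]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be a nonempty set of at most three points that is not a line. We claim that the elements $b_p$ with $p\in\Pi$ are independent and uniform in $B$. Join a new vertex $\infty$ to all vertices of $\calT$, and identify each vertex $u$ of $\calT$ with the edge $\{\infty,u\}$. The lines are the triangles of the resulting graph. So $\Pi$ is a forest, and it has a leaf $u\neq\infty$. This means that $b_u$ is a factor of $b_p$ for exactly one $p\in\Pi$. The points of $\Pi$ involve at most six vertices of $\calT$, and the elements $b_{u'}$ belonging to any six vertices are independent and uniform. Hence this $b_p$ is uniform and independent of the others, and the claim follows by induction on $|\Pi|$.

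If~(a) fails, then $s_p=y$ for some $y\in Y\cup\{1\}$, or $s_p=s_{p'}^{\pm1}$ with $p\neq p'$. If~(b) fails, then some equation $s=s's''$ holds in which a point is used exactly once and the points used do not form a line. By the claim, each such equation has probability at most $1/|B|\leq\ell^{-16}$. There are $O(\ell^{15})$ of them, so~(a) and~(b) hold with probability $1-O(1/\ell)$.

Now consider a block assigned to $w$, with independent variables $b_1,\dots,b_6$. Its product set consists of the values of the $2^7$ expressions
\[
\Big(\prod_{i=1}^6b_i^{\delta_i+1}\Big)w\quad\text{and}\quad\Big(\prod_{i=1}^6b_i^{\delta_i}\Big)w^{-1}\Big(\prod_{i=1}^6b_i^{-1}\Big),\quad\text{where }\delta_i\in\{1,-1\}.
\]
Regard one of these as a function of $b_i$, with the other variables fixed. Since $B$ is abelian, its fibres are the cosets of a subgroup not depending on the other variables. This subgroup is $B$ or $B(1,-1)$ for the first form, and $B(w,\delta_i)$ for the second. If it is $B$ for all $i$, then the expression is constant, and putting $b_1=\dots=b_6=1$ shows that its value lies in $[w]$. Otherwise, by the choice of $B$, the expression takes any given value with probability at most $1/\ell$. The two blocks assigned to $w$ are independent, so~(c) fails with probability at most $2^{14}|W|/\ell$. As $n$ is large, the lemma follows.
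\end{proof}

Equations of kind~(iii) may well occur, because an element of $Y$ can have very many square roots. The argument below is arranged so that they do no harm.

\begin{lemma}\label{lem10}
Let $n$, $W$ and $j$ be as in Construction~$\ref{cons1}$. Let $Y\subseteq G\setminus\{1\}$ be inverse-closed with $|Y|\leq\ell^5$, and suppose that each element of $Y$ has at most $16$ factorizations into two distinct elements of $Y$. Then there is an inverse-closed set $D\subseteq G\setminus(Y\cup\{1\})$ with $j-3\leq|D|\leq j$ and the following property. If $Y'\subseteq Y$ is inverse-closed and $A=\Aut(\Cay(G,Y'\cup D))$, then $Y'$ is $A$-stable and $A$ preserves the colours of $W$.
\end{lemma}

\begin{proof}
Fix an outcome satisfying Lemma~\ref{lem9}. For $14|W|+1\leq q\leq j$, let $\calT_q$ be the tree obtained by deleting $u_{q+1},\dots,u_j$, and let $D_q$ be the union of the sets $S_p$ over the points of $\calT_q$. There are $2q+839$ such points. Hence $|D_{14|W|+1}|\leq j<|D_j|$, and $|D_{q+1}|\leq|D_q|+4$. So we may fix $q$ such that $D=D_q$ satisfies $j-3\leq|D|\leq j$. From now on, points and lines are those of $\calT_q$.

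Let $S=Y'\cup D$. A \emph{factorization} of $s\in S$ will mean a pair $(s',s'')\in S\times S$ with $s=s's''$. Let $s\in S_p$. Each line through $p$ gives at least $1$ and at most $8$ factorizations of $s$ of kind~(ii). In a factorization of $s$ of kind~(iii) one factor is $s^{-1}$, so there are at most $2$ of these.

Let $Q$ be the $A$-stable set of elements of $S$ with at least $20$ factorizations. The points $u_1,a_1,\dots,a_{20}$ lie on $21$ lines each, and all other points lie on at most two. Therefore
\[
Q\cap D=S_{u_1}\cup S_{a_1}\cup\dots\cup S_{a_{20}}.
\]
Now count the factorizations of $s$ that have exactly one factor in $Q$. There are at least $20$ if $s\in S_{u_1}$, at most $10$ if $s\in S_{a_i}$, and at most $18$ for any other $s\in D$. If $s\in Y'$, then such a factorization is of kind~(i) and has distinct factors, so there are at most $16$. It follows that $S_{u_1}$ is $A$-stable.

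Put $U_1=S_{u_1}$. For $1\leq i<q$, let $U_{i+1}$ be the union of the sets $S_p$ over all points $p$ lying on a line through one of $u_1,\dots,u_i$. Write $V_i=S\setminus U_i$. An equation $s=s's''$ with exactly one term in $U_i$ is of kind~(ii). Inspecting the lines of $\calT_q$, we obtain
\begin{align*}
U_{i+1}&=U_i\cup\big(V_i\cap(S_{u_i}V_i\cup V_iS_{u_i})\big)&&\text{for }1\leq i<q,\\
S_{u_i}&=(U_i\setminus Q)\cap V_iV_i&&\text{for }2\leq i<q.
\end{align*}
By induction, the sets $U_1,\dots,U_q$ and $S_{u_1},\dots,S_{u_{q-1}}$ are $A$-stable. The only points not accounted for in $U_q$ are the leaves attached to the $a_i$ and the edges at these leaves. So, with $Q_0=Q\cap U_q$, we have
\[
D=U_q\cup\big(V_q\cap(Q_0V_q\cup V_qQ_0)\big).
\]
Hence $D$ and $Y'=S\setminus D$ are $A$-stable.

Since $q-1\geq14|W|$, the product set of each block is $A$-stable. By Lemma~\ref{lem9}(c), for each $w\in W$ there is then an $A$-stable set $P$ with $w\in P\subseteq[w]$. Thus $[w]=P\cup P^{-1}$ is $A$-stable.
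\end{proof}

Lemma~\ref{lem10} will be used for valencies up to $\ell^5$. For larger valencies we add a random set that is slightly biased towards forming triangles with a given small set.

\begin{lemma}\label{lem11}
Let $n$ be large, let $T\subseteq G\setminus\{1\}$ be inverse-closed with $|T|\leq3\ell$, and let $j$ be an even integer with $\ell^5/2\leq j\leq n/2$. Then there is an inverse-closed set $R\subseteq G\setminus(T\cup\{1\})$ with $|R|=j$ and
\[
\Aut(\Cay(G,T\cup R))\leq\Aut(\Cay(G,T)).
\]
\end{lemma}

\begin{proof}
Let $L=\lfloor n/(30\ell)\rfloor$. For each $t\in T$ choose $L$ sets of the form $[g]\cup[tg]$, in such a way that all $L|T|$ sets are pairwise disjoint and avoid $1$. This can be done greedily, since at each step at most $2(4L|T|+1)<n$ values of $g$ are forbidden. These sets and the remaining colours partition $G\setminus\{1\}$ into inverse-closed \emph{cells} of size at most $4$.

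For $h\in G$, let $a(h)$ be the number of $g$ such that $g$ and $hg$ lie in the same cell. Then $a(h^{-1})=a(h)$ and $\sum_ha(h)\leq4n$, while $a(t)\geq L$ for $t\in T$. Hence
\[
\Delta=\{h\in G\mid a(h)\geq L/2\}
\]
is an inverse-closed set of size $O(\ell)$ containing $T\cup\{1\}$.

Select each cell independently with probability $\theta=j/n\leq1/2$, and let $R_0$ be the union of the selected cells. For $U\subseteq G$, write $f_U(h)=|\{g\in U\mid hg\in U\}|$. For $h\neq1$, the mean of $f_{R_0}(h)$ is
\[
\mu(h)=\theta^2(n-2)+\theta(1-\theta)a(h),
\]
and this is at most $j$. The variable $f_{R_0}(h)$ is a sum of indicators, each depending on at most two cells, and each cell affects at most eight of them. By greedy colouring, they split into at most $15$ families of independent indicators. Similarly, $|R_0|$ is the sum of at most four such families. By the Chernoff bound~\cite[Theorem~2.8]{JLR2000}, a sum of independent indicators with mean at most $j$ deviates from its mean by more than $\ell\sqrt j$ with probability at most $2\exp(-\ell^2/3)$. So we may fix $R_0$ with
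\[
|R_0|=j+O(\ell\sqrt j)\quad\text{and}\quad f_{R_0}(h)=\mu(h)+O(\ell\sqrt j)\ \text{ for all }h\neq1.
\]

Remove the elements of $\Delta$ from $R_0$. If the remaining set has odd size, remove an involution from it. Then add or remove inverse-closed $2$-subsets of $G\setminus\Delta$ until the size is $j$, and call the result $R$. The set $S=T\cup R$ differs from $R_0$ in $O(\ell\sqrt j)$ elements, so $f_S(h)=\mu(h)+O(\ell\sqrt j)$ for all $h\neq1$. For $t\in T$ and $h\in R$ we have
\[
\mu(t)-\mu(h)\geq\frac{\theta(1-\theta)L}{2}\geq\frac{j}{124\ell},
\]
whereas $\ell\sqrt j=O(j/\ell^{3/2})$. Hence $f_S(t)>f_S(h)$. As $f_S(g)$ is the number of factorizations of $g$ into two elements of $S$, the set $T$ is stable under $\Aut(\Cay(G,S))$. The conclusion now follows from Lemma~\ref{lem1}(a).
\end{proof}

\section{GRRs and DRRs of finite groups}\label{sec5}

Let $c_0=56(1+7\cdot19^3)+1700$. The hypotheses of Theorems~\ref{thm1} and~\ref{thm3} force $n>2c$. It therefore suffices to prove these theorems for large $n$ with $c_0$ in place of $c$. Passing to the complement preserves the automorphism group and the parity of $kn$, so we may also assume that $k\leq(n-1)/2$.

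\begin{proof}[Proof of Theorem~$\ref{thm1}$]
Write $v=v(G)$, and recall that $v\leq2\ell$.

First assume that $k\leq\ell^5$. Take $X$ and $W_0$ from Lemma~\ref{lem8}, and take $W_1$ from Lemma~\ref{lem5}. If $n$ is odd, let $Z$ be the colour of a nonidentity element. If $n$ is even, let $Z$ consist of an involution together with either a colour of size $2$ or two more involutions. With the notation of Lemma~\ref{lem3}, put
\[
Y=X\cup Z,\qquad W=W_1\cup\bigcup_{w\in W_0\cup Z}E(w),\qquad j=k-|X\setminus Z|.
\]
Then $1\leq|W|\leq\log v+1+7\cdot19^3\leq\ell^{1/4}$ and $56|W|+1700\leq k-v\leq j\leq\ell^5$. By Lemma~\ref{lem5}(a), each element of $Y$ has at most $8+2|Z|\leq16$ factorizations into two distinct elements of $Y$. So Lemma~\ref{lem10} applies and gives a set $D$.

The number $j-|D|$ lies in $\{0,1,2,3\}$. If $n$ is odd, then this number is even, as $k$, $|X\setminus Z|$ and $|D|$ are all even. In either case $Z$ has an inverse-closed subset $Z'$ of size $j-|D|$. Put $Y'=(X\setminus Z)\cup Z'$. Then $\Cay(G,Y'\cup D)$ has valency $k$. Let $A$ be its automorphism group.

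By Lemma~\ref{lem10}, $Y'$ is $A$-stable and $A$ preserves the colours of $W$. By Lemma~\ref{lem3}, $W_0\cup Z\subseteq F(A)$. Since $X$ and $Y'$ differ only inside $Z$, the set $X$ is $A$-stable. Hence $A$ preserves the colours of $X$ by Lemma~\ref{lem5}(b), and $A=G$ by Lemma~\ref{lem8}.

Next assume that $k>\ell^5$. Let $k_0$ be the least integer with $k_0\geq v+56\log v+c_0$ and $k_0\equiv k\pmod2$. Then $k_0n$ is even and $k_0\leq3\ell$. By the first case, $G$ has a GRR $\Cay(G,T)$ of valency $k_0$. Lemma~\ref{lem11} with $j=k-k_0$ now gives a GRR $\Cay(G,T\cup R)$ of valency $k$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm3}$]
Write $d=d(G)$, so that $d\leq\ell$. Note that $\Aut(\Cay(G,S))\leq\Aut(\Cay(G,S\cup S^{-1}))$ for every $S$.

First assume that $k\leq\ell^5$. Let $X_0$ be a generating set of size $d$. Then $X=X_0\cup X_0^{-1}$ is irredundant and has $d$ colours. Take $W_1$ from Lemma~\ref{lem5}, and take an inverse-closed set $Z\subseteq G\setminus(X\cup\{1\})$ of size $3$ or $4$. As in the previous proof, Lemma~\ref{lem10} applies with $Y=X\cup Z$, $W=W_1\cup Z$ and $j=k-d$, and gives a set $D$. Choose any $Z'\subseteq Z$ of size $j-|D|$, and put $S=X_0\cup Z'\cup D$ and $A=\Aut(\Cay(G,S))$. Then $|S|=k$.

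By Lemma~\ref{lem10}, the set $X\cup Z'\cup(Z')^{-1}$ is $A$-stable and $A$ preserves the colours of $W$. Hence $Z$ is $A$-stable, and therefore so is $X$. By Lemma~\ref{lem5}(b), $A$ preserves the colours of $X$. For $x\in X_0$ we have $S\cap[x]=\{x\}$, so $x\in F(A)$. Thus $A=G$.

Next assume that $k>\ell^5$. By the first case, there is a DRR $\Cay(G,S_0)$ with $|S_0|\leq3\ell/2$ and $|S_0|\equiv k\pmod2$. Take $R$ from Lemma~\ref{lem11} with $T=S_0\cup S_0^{-1}$ and $j=k-|S_0|$, and put $S=S_0\cup R$. Every automorphism of $\Cay(G,S)$ preserves $\Cay(G,T\cup R)$, hence $\Cay(G,T)$, and hence $\Cay(G,S\cap T)=\Cay(G,S_0)$. So $\Cay(G,S)$ is a DRR of out-valency $k$.
\end{proof}

It remains to show that the logarithmic term is needed.

\begin{proof}[Proof of Theorem~$\ref{thm2}$]
Let $G=H\times E$, where $H$ is a nonabelian group of order $p^3$ for an odd prime $p$ and $E=\Cy_2^{v-2}$. Then $G$ is nonexceptional, because the subgroups of odd order in an exceptional group are abelian.

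Let $S\subseteq G\setminus\{1\}$ be an inverse-closed generating set of size $k$. It consists of involutions $e_1,\dots,e_a\in E$ and colours $[h_1f_1],\dots,[h_bf_b]$, where $1\neq h_i\in H$, $f_i\in E$ and $k=a+2b$. Projecting to $H$ and $E$ gives $b\geq2$ and $a+b\geq v-2$, so that $k\geq v$. Since $|H|$ and $|E|$ are coprime, equality is attained by taking generators $h_1,h_2$ of $H$ and a basis $f_1,f_2,e_1,\dots,e_{v-4}$ of $E$. Hence $v(G)=v$.

Suppose now that $\Cay(G,S)$ is a GRR, and put $t=k-v$. The surjection $\bbF_2^{a+b}\to E$ sending the standard basis to $e_1,\dots,e_a,f_1,\dots,f_b$ has a kernel $U$ of dimension $a+b-v+2\leq t$. If $a>2^t$, then two of the first $a$ coordinate functions agree on $U$. Interchanging these two coordinates fixes $U$ pointwise. It therefore induces an automorphism of $E$ that interchanges two of the $e_i$ and fixes the other $e_i$ and all the $f_i$. Extended by the identity on $H$, this is a nontrivial automorphism of $\Cay(G,S)$ fixing $1$, a contradiction.

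Thus $a\leq2^t$. On the other hand, $a=2(a+b)-k\geq v-4-t$. As $v\geq8$, we conclude that
\[
v/2\leq v-4\leq2^t+t<2^{t+1},
\]
and so $k=v+t>v+\log v-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai1980}
L. Babai, Finite digraphs with given regular automorphism groups, \emph{Period. Math. Hungar.} 11 (1980), 257--270.

\bibitem{Frucht1949}
R. Frucht, Graphs of degree three with a given abstract group, \emph{Canad. J. Math.} 1 (1949), 365--378.

\bibitem{Godsil1978}
C. D. Godsil, GRRs for nonsolvable groups, in \emph{Algebraic Methods in Graph Theory (Szeged, 1978)}, North-Holland, Amsterdam, 1981, 221--239.

\bibitem{JLR2000}
S. Janson, T. {\L}uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{LS2021}
P.-H. Leemann and M. de la Salle, Cayley graphs with few automorphisms, \emph{J. Algebraic Combin.} 53 (2021), 1117--1146.

\bibitem{Pyber1997}
L. Pyber, How abelian is a finite group?, in \emph{The Mathematics of Paul Erd\H{o}s I}, Springer, Berlin, 1997, 372--384.

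\bibitem{Sabidussi1957}
G. Sabidussi, Graphs with given group and given graph-theoretical properties, \emph{Canad. J. Math.} 9 (1957), 515--525.

\bibitem{ST2019}
M. de la Salle and R. Tessera, Characterizing a vertex-transitive graph by a large ball, \emph{J. Topol.} 12 (2019), 705--743.

\bibitem{Wielandt1964}
H. Wielandt, \emph{Finite Permutation Groups}, Academic Press, New York, 1964.

\bibitem{Xia2023}
B. Xia, Graphical regular representations of $(2,p)$-generated groups, arXiv:2304.00541.

\bibitem{XZ2023}
B. Xia and S. Zheng, Asymptotic enumeration of graphical regular representations, \emph{Proc. Lond. Math. Soc.} 127 (2023), 1424--1450.

\bibitem{XZZ2022}
B. Xia, S. Zheng and S. Zhou, Cubic graphical regular representations of some classical simple groups, \emph{J. Algebra} 612 (2022), 256--280.

\end{thebibliography}

\end{document}
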